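# The exact Kullback–Leibler support of kernel mixture priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Ghosal gave sufficient conditions for a density to lie in the Kullback–Leibler (KL) support of a kernel mixture prior. We give conditions that are necessary and sufficient. For Dirichlet, Pitman–Yor and related mixtures, with any kernel and any base measure, the KL support consists of the $L^1$-approximable densities that have finite divergence from one explicit function. We also characterize the densities that lie in the KL support for every mixing prior of full weak support. As an application, consider a Dirichlet mixture of normals on $\mathbb R^d$ whose base measure is normal–inverse-Wishart with $\nu$ degrees of freedom. It has the KL property at $f_0$ if and only if $\int f_0\log^+f_0<\infty$ and $\int|x|^{2\nu/(\nu+2)}f_0<\infty$.

## 1. Introduction

### 1.1 Setting

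Let $(\mathfrak X,\lambda)$ be a $\sigma$-finite measure space with $L^1=L^1(\lambda)$ separable, and let $\Theta$ be a Polish space. Let $K(x;\theta)$ be jointly measurable, with each $K_\theta=K(\cdot\,;\theta)$ a probability density. For a probability measure $P$ on $\Theta$, put $f_P=\int K_\theta\,P(d\theta)$. A prior $\Pi$ on $P$ induces a prior $\Pi^*$ on densities.

Fix a density $f_0$. For $g\in L^1_+$, not necessarily normalized, write
$$\mathcal K(g)=\int f_0\log\frac{f_0}{g}\in(-\infty,\infty],\qquad D(g)=\int f_0\log^+\frac{f_0}{g}.$$
Both integrals are over $\{f_0>0\}$. We write $f_0\in\mathrm{KL}(\Pi^*)$ if $\Pi(\mathcal K(f_P)<\epsilon)>0$ for all $\epsilon>0$, that is, if $\operatorname{ess\,inf}\mathcal K(f_P)=0$. By Schwartz's theorem [13], this implies weak posterior consistency at $f_0$.

For a function $w\ge0$, define
$$\mathcal E(w)=\Big\{\text{densities } f_0:\ \int f_0\log^+f_0<\infty,\ \int f_0\,w<\infty\Big\}.$$

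### 1.2 Previous results

Wu and Ghosal [16, Theorems 2 and 3] treat location–scale kernels generated by a density $\chi$ on $\mathbb R^d$, with $\Pi$ of full weak support. They prove the KL property under the following assumptions.

- The kernel $\chi$ is bounded, continuous and positive, with monotone and sufficiently fast decreasing tails (B1–B3, B9).
- The density $f_0$ is bounded and positive (B4) and has finite entropy (B5).
- For some $\delta>0$, $\int f_0(x)\log\{f_0(x)/\inf_{|y-x|<\delta}f_0(y)\}\,dx<\infty$ (B6).
- The function $\log\chi(2x|x|^\eta)$ is $f_0$-integrable for some $\eta>0$, and so is $\log\chi((x-a)/b)$ for all $a\in\mathbb R^d$, $b>0$ (B7).

For the normal kernel, B7 requires a moment of order greater than two. Ghosal and van der Vaart [3, Theorem 7.3] give a streamlined version that keeps a local-infimum condition. Canale and De Blasi [1, Lemma 1] extend the normal case to full covariance matrices, under the assumptions of [16] on $f_0$.

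For univariate Dirichlet location–scale mixtures of normals, Tokdar [14, Theorem 3.3] allows a moment of order $\eta<1$, under regularity conditions on $f_0$ and tail conditions on the base measure. For certain normal–inverse-gamma bases with shape $r<1$, his conditions hold when $\eta>2r/(1+r)$.

All these results give sufficient conditions only. Necessary conditions have been studied for the weaker, deterministic property of being a KL limit of finite Gaussian mixtures. Nguyen [9] shows that a second moment is necessary for it. Building on Norets and Pelenis [10], he shows that a second moment is sufficient within two classes: continuous positive densities with $\int f_0\log^+f_0<\infty$, and a class defined by local oscillation and support geometry. He also shows that these classes are not exhaustive.

The tails of draws from Dirichlet and related processes are studied in [2, 7, 11]. To my knowledge, the KL support itself has not been determined before, even for the conjugate Dirichlet mixture of univariate normals.

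### 1.3 The exact support of Dirichlet and related mixtures

Let $G$ be a probability measure on $\Theta$. Let $k\ge0$ be a nonincreasing function on $(0,\infty)$, not identically zero, with $\int_0^\infty\min(1,s)k(s)s^{-1}ds<\infty$. Let $N=\{(s_j,\theta_j)\}$ be a Poisson process with intensity
$$\rho(ds,d\theta)=k(s)s^{-1}ds\,G(d\theta).$$
Then $T=\sum_js_j\in(0,\infty)$ almost surely, and we take $P=T^{-1}\sum_js_j\delta_{\theta_j}$. Define
$$\psi(u)=\int_0^\infty(1-e^{-us})\frac{k(s)}{s}\,ds,\qquad m(x)=\inf\Big\{a>0:\int\psi\Big(\frac{K(x;\theta)}{a}\Big)G(d\theta)\le1\Big\}.$$
We will see that $m$ is integrable. It does not depend on $f_0$. The main examples are the following, with $0<\sigma<1$.

- **Dirichlet process $\mathrm{DP}(MG)$.** Here $k(s)=Me^{-s}$ and $\psi(u)=M\log(1+u)$. Thus $m(x)$ solves
$$M\int\log\Big(1+\frac{K(x;\theta)}{m(x)}\Big)G(d\theta)=1.$$
- **Normalized $\sigma$-stable process.** Here $k(s)\propto s^{-\sigma}$ and $\psi(u)=u^\sigma$, so
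$$m(x)=\Big(\int K(x;\theta)^\sigma\,G(d\theta)\Big)^{1/\sigma}.\tag{1}$$
- **Normalized generalized gamma process**, which includes the normalized inverse Gaussian process. Here $k(s)\propto s^{-\sigma}e^{-s}$ and $\psi(u)=M\{(1+u)^\sigma-1\}$.

Let $S\subset L^1$ be the support of the law of $K_\theta$ when $\theta\sim G$. Let $\mathcal C_G$ be the closed convex hull of $S$ in $L^1$.

**Theorem 1.** *For every kernel $K$, base measure $G$ and density $f_0$, the following hold.*

*(a) If $\mathcal K(m)=\infty$, then $\mathcal K(f_P)=\infty$ almost surely.*

*(b) If $\mathcal K(m)<\infty$, then $\mathcal K(f_P)<\infty$ almost surely, and $\operatorname{ess\,inf}\mathcal K(f_P)=\inf_{f\in\mathcal C_G}\mathcal K(f)$.*

*Consequently*
$$\mathrm{KL}(\Pi^*)=\Big\{f_0\in\mathcal C_G:\ \int f_0\log\frac{f_0}{m}<\infty\Big\}.$$
*The same conclusions hold for every Pitman–Yor process with discount $\sigma\in(0,1)$, with $m$ given by (1).*

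The theorem also settles hierarchical priors. Given the hyperparameter, it computes the conditional essential infimum of $\mathcal K(f_P)$. By Fubini's theorem, the KL property holds exactly when this quantity has essential infimum zero under the hyperprior.

### 1.4 The exact condition under full weak support

Wu and Ghosal assume only that $\Pi$ has full weak support. Under that assumption the relevant condition is the following.

> **(O)** There are $n\ge1$ and a nonempty open set $U\subset\Theta^n$ such that $\mathcal K\big(n^{-1}\sum_{i=1}^nK_{\theta_i}\big)<\infty$ for all $(\theta_1,\dots,\theta_n)\in U$.

**Theorem 2.** *Suppose that $\theta\mapsto K_\theta$ is continuous into $L^1$. Let $\mathcal C$ be the closed convex hull of $\{K_\theta:\theta\in\Theta\}$.*

*(a) If (O) fails, there is a prior $\Pi$ of full weak support under which $\mathcal K(f_P)=\infty$ almost surely.*

*(b) If (O) holds, then $\operatorname{ess\,inf}\mathcal K(f_P)=\inf_{f\in\mathcal C}\mathcal K(f)$ for every $\Pi$ of full weak support.*

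*Consequently, $f_0\in\mathrm{KL}(\Pi^*)$ for every $\Pi$ of full weak support if and only if $f_0\in\mathcal C$ and (O) holds.*

Now let $\chi$ be a density on $\mathbb R^d$ and put $\chi_h=h^{-d}\chi(\cdot/h)$. Following [16], we consider two kinds of prior, both with $\Pi$ of full weak support.

- A *type I* prior mixes $\chi_h(\cdot-\theta)$ over $(\theta,h)$.
- A *type II* prior is the law of $\chi_h*P$, where $h\sim\mu$ is independent of $P$. We assume $\mu((0,\delta))>0$ for all $\delta>0$, as is implicit in [16].

**Theorem 3.** *Let $\chi$ be any probability density on $\mathbb R^d$.*

*(a) The KL property holds at $f_0$ for every type I prior if and only if (O) holds.*

*(b) If $\mathcal K(\chi_h(\cdot-\theta))<\infty$ for all $\theta$ and $h$, then the KL property holds at $f_0$ for every prior of either type.*

The hypothesis of (b) follows from B5 and the second half of B7. Hence B1–B4, B6, B9 and the first half of B7 can all be deleted from Theorems 2 and 3 of [16].

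**Corollary 4.** *For each kernel below, mixed over its two parameters, the KL property holds at $f_0$ for every $\Pi$ of full weak support if and only if $f_0\in\mathcal E(w)$. In the first three rows the mixed parameters are location and scale, and the same equivalence holds for type II priors.*

| Kernel | Exact weight $w$ | Moment assumed in [16], besides regularity |
|---|---|---|
| normal on $\mathbb R^d$, skew-normal | $\lvert x\rvert^2$ | $\lvert x\rvert^{2+\eta}$ |
| double exponential, logistic | $\lvert x\rvert$ | $\lvert x\rvert^{1+\eta}$ |
| Student $t$ | $\log(1+\lvert x\rvert)$ | $\log^+\lvert x\rvert$ |
| lognormal | $(\log x)^2$ | $\lvert\log x\rvert^{2+\eta}$ |
| gamma | $x+\lvert\log x\rvert$ | $\max(x,1/x)^{2+\eta}$ |
| inverse gamma | $1/x+\lvert\log x\rvert$ | $\max(x,1/x)^{2+\eta}$ |

*Moreover, $f_0$ is a KL limit of finite Gaussian mixtures if and only if $f_0\in\mathcal E(|x|^2)$.*

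The last statement completes the characterization begun in [9].

### 1.5 Sharp thresholds for normal mixtures

**Theorem 5.** *Let the kernel be the $N(\xi,W^{-1})$ density on $\mathbb R^d$. Under $G$, let $W$ be Wishart with $\nu>d-1$ degrees of freedom and a positive definite scale matrix. Suppose that either $\xi\mid W\sim N(\xi_0,(\kappa W)^{-1})$ with $\kappa>0$, or $\xi$ is a nondegenerate normal vector independent of $W$.*

*(a) For the Dirichlet process, $\mathrm{KL}(\Pi^*)=\mathcal E\big(|x|^{2\nu/(\nu+2)}\big)$.*

*(b) For Pitman–Yor and normalized generalized gamma processes with $0<\sigma<1$, $\mathrm{KL}(\Pi^*)=\mathcal E\big(\log(1+|x|)\big)$.*

When $d=1$ the gamma shape is $r=\nu/2$. So (a) shows that the exponent $2r/(1+r)$ is exact for every $r>0$, with the endpoint included and with no regularity assumption. The Cauchy density belongs to the support in (a) exactly when $\nu<2$. It always belongs to the support in (b).

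**Theorem 6.** *Let $\varphi$ be the standard normal density on $\mathbb R^d$. Consider $\varphi_h*P$, with $P\sim\mathrm{DP}(MG)$ and $h\sim\mu$ as in a type II prior.*

*(a) If $G$ has full support and $G(|\theta|>R)=O(R^{-2})$, the KL support is $\mathcal E(|x|^2)$.*

*(b) If $G$ has a density $\asymp(1+|\theta|)^{-d-\beta}$ with $0<\beta<2$, the KL support is $\mathcal E\big(|x|^{2(d+\beta)/(d+2)}\big)$.*

*(c) A density $f_0\asymp(1+|x|)^{-d-\gamma}$ is in the KL support for some choice of $(M,G,\mu)$ if and only if $\gamma>2d/(d+2)$.*

In particular, for $d\ge2$ no choice of base measure puts the multivariate Cauchy density in the KL support of such a location mixture.

These results concern the KL property. Its failure does not by itself imply posterior inconsistency.

## 2. Three lemmas

The functionals $\mathcal K$ and $D$ are nonincreasing in $g$, and $\mathcal K(cg)=\mathcal K(g)-\log c$ for $c>0$. We use two standard devices: truncating the likelihood ratio, as in [15], and adding a small "defensive" mixture component, as in [4, 9, 10].

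For $A\ge1$ put $\mathcal K_A(g)=\int f_0\min\{\log(f_0/g),\log A\}$. Then
$$\mathcal K(g)=\mathcal K_A(g)+D(Ag).\tag{2}$$

**Lemma 1.**

*(a) $\mathcal K_A$ is finite and $A$-Lipschitz on $L^1_+$. Both $\mathcal K$ and $D$ are lower semicontinuous.*

*(b) $\mathcal K(g)<\infty$ if and only if $D(g)<\infty$. In that case $D(Ag)\to0$ as $A\to\infty$.*

*(c) If $\mathcal K(g)<\infty$, then $\mathcal K$ is $L^1$-continuous on $\{f\in L^1:f\ge g\}$.*

*Proof.* (a) The function $y\mapsto\min\{-\log y,\log A\}$ is $A$-Lipschitz on $[0,\infty)$ and vanishes at $1$. Substituting $y=g/f_0$ gives the first claim. By monotone convergence, $\mathcal K=\sup_A\mathcal K_A$, and by (2), $D=\mathcal K-\mathcal K_1$. So both are lower semicontinuous.

(b) Use (2) with $A=1$, and then dominated convergence.

(c) For $f\ge g$ we have $0\le\mathcal K(f)-\mathcal K_A(f)\le D(Ag)$. So on this set $\mathcal K$ is a uniform limit of continuous functions. ∎

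Say that a positive function $g$ has **type $w$** if, for some $c,C>0$,
$$|\log g|\le C(1+w)\quad\text{and}\quad\int ge^{cw}<\infty.$$
A finite mixture of functions of type $w$ has type $w$.

**Lemma 2.** *If $g$ has type $w$, then $\mathcal K(g)<\infty$ if and only if $f_0\in\mathcal E(w)$.*

*Proof.* We have $|\log^+(f_0/g)-\log^+f_0|\le C(1+w)$. It therefore suffices to show that $D(g)<\infty$ implies $\int f_0w<\infty$. This follows by integrating against $f_0$ the inequality
$$cw=\log\frac{f_0}{g}+\log\frac{ge^{cw}}{f_0}\le\log^+\frac{f_0}{g}+\frac{ge^{cw}}{f_0}.\qquad∎$$

**Lemma 3.** *Let $\mathfrak X=\mathbb R^d$ and let $\chi$ be any density. Suppose that $g,g^*\in L^1_+$ satisfy $\mathcal K(g)<\infty$, and $g^*(y)\ge g(x)$ whenever $|x-y|\le1$. Then $\inf_P\mathcal K(\chi_h*P)\to0$ as $h\to0$.*

*Proof.* Fix $\epsilon\in(0,1)$ and consider the density $v=(1-\epsilon)f_0+\epsilon g^*/\|g^*\|_1$. For small $h$, the density $\chi_h$ gives mass at least $1/2$ to the unit ball, so $\chi_h*g^*\ge g/2$. Thus both $v$ and $\chi_h*v$ dominate $\epsilon g/(2\|g^*\|_1)$. Since $\chi_h*v\to v$ in $L^1$, Lemma 1(c) gives
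$$\mathcal K(\chi_h*v)\to\mathcal K(v)\le-\log(1-\epsilon).$$
Let $\epsilon\to0$. ∎

## 3. Proof of Theorem 1

### Step 0. Preliminaries

The function $\psi$ is continuous, concave and strictly increasing, with $\psi(0)=0$. Since $k$ is bounded away from zero near the origin, $\psi(\infty)=\infty$. Moreover,
$$u\psi'(u)=\int_0^\infty e^{-v}k(v/u)\,dv$$
is nondecreasing in $u$. Hence **$t\mapsto\psi(e^t)$ is convex**.

Put $u_\eta=\psi^{-1}(\eta)$. By Jensen's inequality,
$$\int\psi(uK(x;\theta))\,G(d\theta)\le\psi(uf_G(x)),\qquad\text{so}\qquad m\le f_G/u_1.\tag{3}$$
In particular $m\in L^1_+$. If $0<f_G(x)<\infty$, the integral in (3) is continuous in $u$ and increases strictly from $0$ to $\infty$. It therefore equals $1$ at $u=1/m(x)$.

Let $Y=\sum_js_jK_{\theta_j}=Tf_P$. By Lemma 1(b), $\mathcal K(f_P)<\infty$ if and only if $D(Y)<\infty$.

If $f_G(x)=0$, then $m(x)=0$, and $Y(x)=0$ almost surely. If this happens on a set of positive $f_0$-probability, then $\mathcal K(m)=\infty$, and $D(Y)=\infty$ almost surely by Fubini's theorem. The theorem holds in that case. We may therefore assume that $0<f_G(x)<\infty$ and $0<f_0(x)<\infty$ for $f_0$-almost every $x$.

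For such $x$, define
$$Z(x)=\log\frac{f_0(x)}{Y(x)},\qquad r(x)=\log\frac{f_0(x)}{m(x)},\qquad b_\eta(x)=\log^+\frac{f_G(x)}{u_\eta f_0(x)},$$
$$L_x(t)=\int\psi\Big(\frac{e^tK(x;\theta)}{f_0(x)}\Big)G(d\theta).$$
We usually suppress $x$. Note that $D(Y)=\int f_0Z^+$ and $D(m)=\int f_0r^+$. The function $L$ is convex and increasing, and
$$L(r)=1,\qquad L(-b_\eta)\le\eta,\qquad\int f_0b_\eta\le1/u_\eta.\tag{4}$$
The second relation follows from (3), and the third from $\log^+y\le y$.

The Laplace functional of the Poisson process gives $\mathbb E\exp(-e^{t-Z})=e^{-L(t)}$. Apply Markov's inequality to $\exp(-e^{t-Z})$ and to $1-\exp(-e^{t-Z})$. This yields
$$\Pr(Z>t)\le e^{1-L(t)},\qquad\Pr(Z\le t)\le\frac{1-e^{-L(t)}}{1-e^{-1}}\le2L(t).\tag{5}$$

### Step 1. If $D(m)<\infty$, then $D(Y)<\infty$ almost surely

Let $b=b_{1/2}$. By (4), $r>-b$, and the chord of $L$ over $[-b,r]$ has slope at least $1/(2(r+b))$. Convexity gives
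$$L(t)\ge1+\frac{t-r}{2(r+b)}\qquad(t\ge r).$$
Integrating the first bound in (5) over $t\ge r$ gives $\mathbb E(Z-r)^+\le2(r+b)$. Hence $\mathbb EZ^+\le3r^++2b$. By Tonelli's theorem and (4),
$$\mathbb E\,D(Y)\le3D(m)+2/u_{1/2}<\infty.$$

### Step 2. If $D(Y)<\infty$ with positive probability, then $D(m)<\infty$

We use the argument behind Jeulin's lemma [5]. Choose $R<\infty$ such that the event $E=\{D(Y)\le R\}$ has probability $p>0$. Put $\eta=p/8$ and
$$t=\eta r+(1-\eta)(-b_\eta).$$
By convexity and (4), $L(t)\le2\eta$. So (5) gives $\Pr(Z\le t)\le p/2$, and the event $E\cap\{Z>t\}$ has probability at least $p/2$. Therefore
$$\mathbb E[1_EZ^+]\ge\frac p2\,t^+\ge\frac p2\,(\eta r^+-b_\eta).$$
Integrating against $f_0$ gives
$$R\ge\mathbb E[1_ED(Y)]\ge\frac p2\big(\eta D(m)-1/u_\eta\big).$$
Thus $D(m)<\infty$. This proves (a).

### Step 3. The essential infimum

Assume $D(m)<\infty$. Almost surely every $K_{\theta_j}$ lies in $S$, so $f_P\in\mathcal C_G$. Hence $\operatorname{ess\,inf}\mathcal K(f_P)\ge\inf_{\mathcal C_G}\mathcal K$.

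For the reverse inequality, take $f\in\mathcal C_G$ and a real number $a>\mathcal K(f)$. Let $B$ be the set of point configurations for which $0<T<\infty$ and $\mathcal K(Y/T)<a$. Suppose, for a contradiction, that $\Pr(N\in B)=0$.

The multivariate Mecke equation [6, Theorem 4.4] gives, for every $n\ge1$,
$$\int\Pr\big(N+\delta_{z_1}+\dots+\delta_{z_n}\in B\big)\,\rho^n(dz)=\mathbb E\sum\nolimits^{\ne}_{z_1,\dots,z_n\in N}1_B(N)=0,$$
where the sum runs over ordered tuples of distinct points. By Fubini's theorem and Step 1, we can fix one realization of $N$ with $0<T<\infty$ and $\mathcal K(Y)<\infty$ such that
$$\text{for every }n,\quad N+\delta_{z_1}+\dots+\delta_{z_n}\notin B\quad\text{for }\rho^n\text{-almost every }z.\tag{6}$$

For $v\in L^1_+$ put
$$\Phi(v)=\mathcal K\Big(\frac{Y+v}{T+\|v\|_1}\Big)=\mathcal K(Y+v)+\log(T+\|v\|_1).$$
By Lemma 1(c), $\Phi$ is continuous on $L^1_+$. For large $R$,
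$$\Phi(Rf)\le\mathcal K(f)+\log(1+T/R)<a.$$
Since $f\in\mathcal C_G$, there are $g_1,\dots,g_n\in S$ and $c_1,\dots,c_n>0$ with $\Phi(\sum_ic_ig_i)<a$. Choose $s_0>0$ with $k(s_0)>0$. By splitting terms into equal parts, we may assume that every $c_i<s_0$.

For every $\delta>0$, the sets
$$V_i=\{(s,\theta):|s-c_i|<\delta,\ \|K_\theta-g_i\|_1<\delta\}$$
have positive $\rho$-measure. For small $\delta$, continuity gives $\Phi(\sum_is_i'K_{\theta_i'})<a$ whenever $z_i=(s_i',\theta_i')\in V_i$ for all $i$. This says that $N+\sum_i\delta_{z_i}\in B$ on $V_1\times\dots\times V_n$, contradicting (6). Part (b) follows.

### Step 4. Conclusion

The set $\mathcal C_G$ is a closed set of densities. By Pinsker's inequality, $\inf_{\mathcal C_G}\mathcal K=0$ if and only if $f_0\in\mathcal C_G$. This gives the formula for $\mathrm{KL}(\Pi^*)$.

For $0<\sigma<1$ and any concentration parameter greater than $-\sigma$, the law of the ranked Pitman–Yor weights has a strictly positive density with respect to that of the ranked normalized $\sigma$-stable weights [12, Proposition 14]. In both processes the atoms are i.i.d. from $G$ and independent of the weights. The two laws of $P$ therefore have the same null sets, and all the conclusions transfer. ∎

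## 4. Proofs of Theorems 2 and 3 and Corollary 4

Suppose that $\theta\mapsto K_\theta$ is continuous into $L^1$. Then $P\mapsto f_P$ is continuous from the weak topology into $L^1$. Indeed, if $P_l\to P$ weakly, Skorokhod's theorem gives $\theta_l\sim P_l$ and $\theta\sim P$ with $\theta_l\to\theta$ almost surely. Hence
$$\|f_{P_l}-f_P\|_1\le\mathbb E\|K_{\theta_l}-K_\theta\|_1\to0.$$
In particular, every $f_P$ lies in $\mathcal C$. Note also that $\mathcal C_G=\mathcal C$ whenever $G$ has full support.

### Proof of Theorem 2

For $\boldsymbol\theta\in\Theta^n$ write $g_{\boldsymbol\theta}=n^{-1}\sum_iK_{\theta_i}$.

(a) If (O) fails, then for each $n$ there is a countable dense set $B_n\subset\Theta^n$ on which $\mathcal K(g_{\boldsymbol\theta})=\infty$. The measures $n^{-1}\sum_i\delta_{\theta_i}$, with $n\ge1$ and $\boldsymbol\theta\in B_n$, form a countable weakly dense set. Let $\Pi$ be concentrated on this set and give positive mass to each of its elements.

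(b) Since $f_P\in\mathcal C$, only the inequality "$\le$" needs proof. Fix $\epsilon>0$. By Lemma 1, the sets
$$F_j=\{\boldsymbol\theta\in U:D(jg_{\boldsymbol\theta})\le\epsilon\},\qquad j=1,2,\dots,$$
are closed in $U$ and cover $U$. By Baire's theorem, some $F_j$ contains a product $U_1\times\dots\times U_n$ of nonempty open sets.

The function $y\mapsto\log^+(1/y)$ is convex. Jensen's inequality for $P_1\otimes\dots\otimes P_n$ and Tonelli's theorem therefore give
$$D\Big(\frac jn\sum_{i=1}^nf_{P_i}\Big)\le\epsilon\quad\text{for all probability measures }P_i\text{ on }U_i.\tag{7}$$

Take $f\in\mathcal C$ with $\mathcal K(f)<\infty$. Choose $c\in(0,1/(2n))$ with $-\log(1-2nc)<\epsilon$, and put $A=j/c$. Define
$$\mathcal W=\{P:\ P(U_i)>c\text{ for all }i,\ \ \mathcal K_A(f_P)<\mathcal K(f)+\epsilon\}.$$
This set is weakly open, by the portmanteau theorem and Lemma 1(a).

It is also nonempty. Choose $\theta_i\in U_i$ and measures $Q_l$ with $f_{Q_l}\to f$ in $L^1$. Put $Q_l'=(1-2nc)Q_l+2c\sum_i\delta_{\theta_i}$. Then $Q_l'(U_i)>c$, and
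$$\limsup_l\mathcal K_A(f_{Q_l'})\le\mathcal K_A((1-2nc)f)\le\mathcal K(f)-\log(1-2nc)<\mathcal K(f)+\epsilon.$$
Hence $\Pi(\mathcal W)>0$.

Let $P\in\mathcal W$ and put $P_i=P(\cdot\mid U_i)$. Then $f_{P_i}\le f_P/c$, so (7) gives $D(Af_P)\le\epsilon$. By (2), $\mathcal K(f_P)<\mathcal K(f)+2\epsilon$. This proves (b). The final equivalence follows from Pinsker's inequality. ∎

### Proof of Theorem 3

For any $\chi\in L^1$, the map $(\theta,h)\mapsto\chi_h(\cdot-\theta)$ is continuous into $L^1$. For any density $f$, the mixtures $\chi_h*f$ converge to $f$ in $L^1$ as $h\to0$. So for the location–scale family, $\mathcal C$ is the set of all densities. Theorem 2 now gives (a) and, with $n=1$ in (O), the type I case of (b).

For type II priors, fix $h$. The location family $\chi_h(\cdot-\theta)$ satisfies (O) with $n=1$, so Theorem 2(b) gives
$$\operatorname*{ess\,inf}_{P\sim\Pi}\mathcal K(\chi_h*P)=\inf_P\mathcal K(\chi_h*P).\tag{8}$$

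Apply (7) to this family with $h=1$, taking $P_1$ uniform on a ball $B\subset U_1$. It shows that $g=\chi*1_B$ has $\mathcal K(g)<\infty$. Let $B'$ be the concentric ball with radius larger by one. Then $g^*=\chi*1_{B'}$ is integrable, and $g^*(y)\ge g(x)$ whenever $|x-y|\le1$.

By Lemma 3, the right side of (8) tends to zero as $h\to0$. Since $\mu$ charges every interval $(0,\delta)$, Fubini's theorem completes the proof. ∎

### Proof of Corollary 4

In each row, the formula for the density shows that every $K_\theta$ has type $w$. Continuity into $L^1$ follows from Scheffé's lemma.

In each row, $\mathcal C$ is also the set of all densities. For the first three rows this was shown above. For the last three, change variables to $y=\log x$, which preserves $L^1$ distances between densities. The family then contains all translates of a sequence of densities converging weakly to $\delta_0$. These are the $N(0,h^2)$ densities as $h\to0$, or the densities of $\pm\log(\Gamma_a/a)$ as $a\to\infty$, where $\Gamma_a$ is a standard gamma variable of shape $a$. Such a sequence is an approximate identity in $L^1$.

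Sufficiency now follows from Lemma 2 and Theorems 2 and 3. For necessity, take a full-support $\Pi$ concentrated on finitely supported measures. Every density it produces has type $w$, so Lemma 2 forces $f_0\in\mathcal E(w)$.

Applied to such a prior, sufficiency shows that every $f_0\in\mathcal E(|x|^2)$ is a KL limit of finite Gaussian mixtures. The converse follows from Lemma 2, because every finite Gaussian mixture has type $|x|^2$. ∎

## 5. Proofs of Theorems 5 and 6

In this section $\mathfrak X=\mathbb R^d$, each $K_\theta$ is positive and continuous, and $f_G$ is bounded and tends to zero at infinity. The letters $c,C$ denote positive constants that may change from line to line. Put
$$q(x,t)=G\{\theta:K(x;\theta)\ge e^{-t}\}.$$
Since $1=\int\psi(K(x;\theta)/m(x))\,G(d\theta)\ge q(x,t)\,\psi(e^{-t}/m(x))$, we have
$$m(x)\ge\frac{e^{-t}}{\psi^{-1}(1/q(x,t))}\qquad\text{whenever }q(x,t)>0.\tag{9}$$

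Each $K_\theta$ has a positive infimum over any given compact set. So for $t$ large enough, $q(x,t)\ge1/2$ throughout that set. By (9), $m$ is bounded away from zero on compact sets. By (3), it is bounded above. To find the type of $m$, it therefore suffices to consider large $|x|$.

**Lemma 4.** *Consider the Dirichlet process. Let $p>0$ and write $t=a|x|^p$. Suppose that*
$$\lim_{a\to\infty}\liminf_{|x|\to\infty}t\,q(x,t)=\infty,\qquad\lim_{a\to0}\limsup_{|x|\to\infty}t\,q(x,t)=0.$$
*Then $m$ has type $|x|^p$.*

*Proof.* Here $\psi^{-1}(y)\le e^{y/M}$. For a large fixed $a$ and all large $|x|$, we have $Mtq(x,t)\ge1$. Then (9) gives $m(x)\ge e^{-2t}$.

For the upper bound, note that $\log(1+e^{t/2}K)$ is at most $e^{-t/2}$ when $K<e^{-t}$, and is always at most $t/2+K$. Therefore
$$\int\psi\big(e^{t/2}K(x;\theta)\big)\,G(d\theta)\le M\big\{e^{-t/2}+\tfrac12t\,q(x,t)+f_G(x)\big\}.$$
For a small fixed $a$ and all large $|x|$, the right side is at most $1$, so $m(x)\le e^{-t/2}$.

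Thus $e^{-C|x|^p}\le m(x)\le e^{-c|x|^p}$ for all large $|x|$. ∎

### Proof of Theorem 5

The base measure has full support, and the kernels include a location–scale family. So $\mathcal C_G$ is the set of all densities. By Theorem 1 and Lemma 2, it remains to find the type of $m$. After a translation, we may assume that $\xi$ is centred at $0$.

We use three standard facts about a Wishart matrix $W$ with scale matrix $\Psi$. For the first two, see [8, Section 3.2].

1. For fixed $y\ne0$, $y^\top Wy\sim(y^\top\Psi y)\chi^2_\nu$.
2. The ratio $\det W/\det\Psi$ is distributed as a product of independent chi-squared variables with $\nu,\nu-1,\dots,\nu-d+1$ degrees of freedom.
3. Mixing $N(0,W^{-1})$ over $W$ gives a multivariate Student density with $\nu-d+1$ degrees of freedom.

By fact 3, $f_G$ is a Student density in the conjugate case, and the convolution of a Student and a normal density in the independent case. In both cases it is bounded, tends to zero at infinity, and has a finite moment of some positive order.

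We claim that, for $1\le t\le|x|^2$,
$$c\Big(\frac t{|x|^2}\Big)^{\nu/2}-Ce^{-ct}\le q(x,t)\le C\Big(\frac t{|x|^2}\Big)^{\nu/2}+Ce^{-ct}.\tag{10}$$

To prove this, write $\log K=V-Q/2$, where
$$V=\tfrac12\log\det(W/2\pi),\qquad Q=(x-\xi)^\top W(x-\xi).$$
By fact 2, $\mathbb Ee^{c|V|}<\infty$ for small $c$. So $|V|\le t/2$ outside an event of probability at most $Ce^{-ct}$. Hence
$$G(Q\le t)-Ce^{-ct}\le q(x,t)\le G(Q\le3t)+Ce^{-ct}.$$
By fact 1,
$$G(y^\top Wy\le s)\asymp(s/|y|^2)^{\nu/2}\quad\text{uniformly for }0<s\le12|y|^2.\tag{11}$$

In the conjugate case, $\zeta=W^{1/2}\xi$ has law $N(0,I/\kappa)$, and $|\sqrt Q-\sqrt{x^\top Wx}|\le|\zeta|$. We have $|\zeta|\le\sqrt t/2$ outside an event of probability at most $Ce^{-ct}$. When this bound holds, $x^\top Wx\le t/4$ implies $Q\le t$, and $Q\le3t$ implies $x^\top Wx\le5t$. Now (11) with $y=x$ gives (10).

In the independent case, $|\xi|\le|x|/2$ outside an event of probability at most $Ce^{-c|x|^2}\le Ce^{-ct}$. Condition on such a value of $\xi$ and apply (11) with $y=x-\xi$, which satisfies $|x|/2\le|y|\le3|x|/2$. This again gives (10).

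(a) Let $p=2\nu/(\nu+2)<2$ and $t=a|x|^p$. Then $t\,(t/|x|^2)^{\nu/2}=a^{1+\nu/2}$. By (10), the lower and upper limits of $tq(x,t)$ as $|x|\to\infty$ lie between $ca^{1+\nu/2}$ and $Ca^{1+\nu/2}$. By Lemma 4, $m$ has type $|x|^p$.

(b) Take $t=a\log|x|$ with $a$ large and fixed. By (10), $q(x,t)\ge c|x|^{-\nu}$ for large $|x|$. For these processes, $\psi^{-1}(y)\le C(1+y)^{1/\sigma}$. So (9) gives $m(x)\ge|x|^{-C}$ for large $|x|$. By (3), $m\le Cf_G$, so $\int m(x)(1+|x|)^c\,dx<\infty$ for some $c>0$. Hence $m$ has type $\log(1+|x|)$. ∎

### Proof of Theorem 6

Fix $h$, and let $m$ be the function associated with the kernel $\varphi_h(\cdot-\theta)$. The density $f_G=\varphi_h*G$ is bounded and tends to zero at infinity. For large $t$, $q(x,t)$ is the $G$-measure of a ball centred at $x$, whose radius satisfies $R_t\sim h\sqrt{2t}$ as $t\to\infty$.

*Parts (a) and (b).* In case (a), put $p=2$ and $t=a|x|^2$. For large $a$, eventually $R_t\ge2|x|$, so $q(x,t)\to1$. For small $a$, eventually $R_t\le|x|/2$, so
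$$tq(x,t)\le t\,G(|\theta|\ge|x|/2)\le Ca.$$

In case (b), put $p=2(d+\beta)/(d+2)<2$ and $t=a|x|^p$. Then $R_t=o(|x|)$. For large $|x|$,
$$tq(x,t)\asymp t^{1+d/2}|x|^{-d-\beta}=a^{1+d/2},$$
with constants that do not depend on $a$.

In both cases Lemma 4 shows that $m$ has type $|x|^p$, for every $h$. If $f_0\notin\mathcal E(|x|^p)$, then Lemma 2 and Theorem 1(a) show that the divergence is almost surely infinite.

If $f_0\in\mathcal E(|x|^p)$, then Theorem 1(b) shows that the essential infimum given $h$ is $\inf_P\mathcal K(\varphi_h*P)$. This tends to zero as $h\to0$, by Lemma 3 with
$$g(x)=e^{-|x|^p},\qquad g^*(x)=e^{-((|x|-1)^+)^p}.$$
Here $\mathcal K(g)<\infty$ by Lemma 2. Fubini's theorem gives the KL property.

*Part (c).* Put $p_0=2d/(d+2)$. If $\gamma>p_0$, apply (b) with $\beta$ so small that $2(d+\beta)/(d+2)<\gamma$.

Now suppose $\gamma\le p_0$, and let $M$, $G$ and $h$ be arbitrary. If $m(x)\ge e^{-t}$, then $\int\psi(e^t\varphi_h(x-\theta))\,G(d\theta)\ge1$. Integrating over $x$ gives, for $t\ge1$,
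$$\operatorname{vol}\{m\ge e^{-t}\}\le M\int\log\big(1+e^t\varphi_h(z)\big)\,dz\le Ct^{1+d/2}.$$
For the last inequality, the integrand is at most $Ct$ on $\{|z|\le2h\sqrt t\}$ and at most $Ce^{-|z|^2/(4h^2)}$ elsewhere.

Take $t=a2^{jp_0}$, so that the volume bound becomes $Ca^{1+d/2}2^{jd}$. For a small fixed $a$ and all large $j$, it follows that $\log(1/m)>a2^{jp_0}$ on at least half of the annulus $\{2^j\le|x|<2^{j+1}\}$.

On this annulus $f_0\ge c2^{-j(d+\gamma)}$, and so $\log f_0\ge-Cj$. For large $j$, the annulus therefore contributes at least $c2^{j(p_0-\gamma)}\ge c$ to $D(m)$. Hence $D(m)=\infty$. By Theorem 1(a), $\mathcal K(\varphi_h*P)=\infty$ almost surely for every $h$, and the KL property fails for every $\mu$. ∎
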